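\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Theorem~\ref{thm:whitney}}
\newtheorem*{introB}{Theorem~\ref{thm:counter}}
\newtheorem*{introC}{Theorem~\ref{thm:balanced}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mag}{\mathrm{Mag}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf T}}

\title{Twisted gluings, magnitude homology, and homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

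\begin{abstract}
The magnitude of a graph is unchanged by a Whitney twist along two adjacent vertices and, more generally, by a sycamore twist. We determine whether these facts lift to magnitude homology. The first does: graphs related by a Whitney twist along an edge have the same magnitude homotopy type, and hence isomorphic integral magnitude homology. This answers a question of Hepworth and Willerton. The second does not: it fails for every non-trivial symmetry of every complete gluing graph with at least three vertices. For magnitude itself, we replace the sycamore hypothesis by a weaker condition which is both necessary and sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Magnitude} is a numerical measure of the size of a metric space \cite{LeiMetric}. For a graph \(X\) with its shortest-path metric it takes the form of a power series \(\Mag(X)\) with integer coefficients \cite{LeiGraph}. Hepworth and Willerton \cite{HW} realized these coefficients as the Euler characteristics of the \emph{magnitude homology} groups \(MH_\bullet^\ell(X)\). These groups are in turn the reduced homology of pointed spaces \(\M^\ell(X)\), which Tajima and Yoshinaga \cite{TY} call the \emph{magnitude homotopy type}. Thus there are three invariants, each determined by the next, and any identity between magnitudes raises the question of how far up it can be lifted. The question has content, since graphs of equal magnitude can have different magnitude homology \cite{Gu}.

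Leinster's formulae for products and for projecting unions were lifted to homology in \cite{HW} and to homotopy type in \cite{TY}. This paper is about his theorem on Whitney twists.

\paragraph{Twists and their invariants}

Suppose two graphs \(G\) and \(H\) share a subgraph \(K\), and \(\alpha\) is a symmetry of \(K\). Gluing \(G\) to \(H\) by the identity of \(K\) produces a graph \(X\), and gluing by \(\alpha\) produces a graph \(Y\). If \(K\) is an edge and \(\alpha\) reverses it, this is a \emph{Whitney twist along an edge}, and Leinster showed that \(\Mag(X)=\Mag(Y)\) \cite[Theorem 5.2]{LeiGraph}. Hepworth and Willerton asked whether \(X\) and \(Y\) then have isomorphic magnitude homology \cite[Section 1.5]{HW}.

The closest earlier work is that of Roff \cite{Roff}. She extended Leinster's theorem to \emph{sycamore twists}, in which \(K\) is any isometrically embedded subgraph and each vertex of \(H\) either projects to \(K\) or has \(\alpha\)-invariant distances to it. Tajima and Yoshinaga extended her theorem to finite metric spaces \cite[Section 5.4]{TY}. Both arguments compare Euler characteristics, and they leave open the invariance of magnitude homology and of magnitude homotopy type. Our first two theorems settle these questions.

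\begin{introA}
If \(X\) and \(Y\) differ by a Whitney twist along an edge, then \(\M^\ell(X)\simeq\M^\ell(Y)\) for every \(\ell\). In particular, \(MH_k^\ell(X)\cong MH_k^\ell(Y)\) for all \(k\) and \(\ell\).
\end{introA}

\begin{introB}
Let \(K\) be a complete graph on \(r\geq3\) vertices and \(\alpha\) any automorphism other than the identity. There is a sycamore twist along \((K,\alpha)\), relating graphs \(X\) and \(Y\) on \(2r+6\) vertices, such that \(\rk MH_3^5(X)>\rk MH_3^5(Y)\).
\end{introB}

So the conclusion of Roff's theorem cannot be lifted in general. Its hypothesis, however, can be weakened, and we find the weakest possible one. We attach to the pair \(K\subseteq H\) a vector and a matrix of power series, and call \(H\) \emph{\(\alpha\)-balanced} if both are invariant under \(\alpha\) (Definition~\ref{def:balanced}). The sycamore condition implies this, but not conversely.

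\begin{introC}
Let \(K\) be convex in \(H\) and let \(\alpha\) be an automorphism of \(K\). The twist \((G,H,K,\alpha)\) preserves magnitude for every graph \(G\) in which \(K\) is convex if and only if \(H\) is \(\alpha\)-balanced.
\end{introC}

The proof of Theorem~\ref{thm:whitney} takes place in the causal poset \(X\times\Z\), a tool which goes back to Asao and Izumihara \cite{AI} and to \cite{TY}. When \(K\) is an edge, \(K\times\Z\) has more symmetry than \(K\): its two elements at any one time can be exchanged while all the others stay fixed. The twist can therefore be performed one time at a time. Each step reflects a suspension coordinate, and can be undone by reflecting a second one. This shows that the homotopy types of intervals in the poset are preserved, up to suspension. Those intervals combine two consecutive magnitude homotopy types, and a final argument separates them.

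\paragraph{The structure of this paper}

Sections~\ref{sec:background} and~\ref{sec:twists} set up the invariants and the twists. Section~\ref{sec:balanced} treats magnitude and Section~\ref{sec:counter} gives the counterexamples. Sections~\ref{sec:whitney} and~\ref{sec:proof}, which are independent of the previous two apart from one corollary, prove Theorem~\ref{thm:whitney}.

\section{Magnitude, homology and homotopy type}\label{sec:background}

Graphs are finite, simple and undirected, but not necessarily connected. We write \(d\) for the shortest-path metric, and say that \(y\) is \textbf{between} \(x\) and \(z\) if \(d(x,z)=d(x,y)+d(y,z)\). The matrix \(Z_X=(q^{d(x,y)})_{x,y\in X}\), where \(q^\infty=0\), is invertible over \(\Z[[q]]\). With \(\one\) the all-ones vector, the \textbf{weighting} of \(X\) is \(Z_X^{-1}\one\) and its \textbf{magnitude} is \(\Mag(X)=\one\tr Z_X^{-1}\one\).

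A \textbf{path} of \textbf{degree} \(k\) is a tuple \(\mathbf x=(x_0,\dots,x_k)\) of vertices with \(x_{i-1}\neq x_i\) for all \(i\). Its \textbf{length} is \(L(\mathbf x)=\sum_i d(x_{i-1},x_i)\). Expanding \(Z_X^{-1}\) as a geometric series gives
\begin{equation}\label{eq:paths}
Z_X^{-1}(u,v)=\sum_{\mathbf x\text{ from }u\text{ to }v}(-1)^{\deg\mathbf x}q^{L(\mathbf x)}.
\end{equation}

\begin{defn}[\cite{HW}]
The group \(MC_k^\ell(X)\) is freely generated by the paths of degree \(k\) and length \(\ell\). The differential is \(\partial=\sum_{i=1}^{k-1}(-1)^i\delta_i\), where \(\delta_i\) deletes \(x_i\) if it is between \(x_{i-1}\) and \(x_{i+1}\), and is zero otherwise. The homology \(MH_k^\ell(X)\) is the \textbf{magnitude homology} of \(X\). The summand given by paths from \(u\) to \(v\) is written \(MH_k^\ell(X;u,v)\).
\end{defn}

By \eqref{eq:paths}, \(\Mag(X)=\sum_{k,\ell}(-1)^k\rk MH_k^\ell(X)\,q^\ell\).

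All the spaces we use are of the following kind. A \textbf{family} in a poset is a finite set \(F\) of non-empty chains such that, if \(\sigma\subseteq\sigma'\subseteq\sigma''\) and \(\sigma,\sigma''\in F\), then \(\sigma'\in F\). Take the simplicial complex generated by \(F\), and collapse the subcomplex of simplices not in \(F\) to a basepoint. The result is a pointed CW complex \(|F|\), with one cell for each member of \(F\) in addition to the basepoint. Equivalently, \(|F|\) is the one-point compactification of the union of the open simplices in \(F\). We write \(C_*(F)\) and \(\HH_*(F)\) for its reduced cellular chains and homology. A subset \(E\subseteq F\) is \textbf{closed} if it contains every member of \(F\) which is a subchain of one of its members. In that case \(|E|\) is a subcomplex of \(|F|\), with quotient \(|F\setminus E|\).

\begin{defn}
The \textbf{causal poset} of \(X\) is \(X\times\Z\), with \((x,s)\leq(y,t)\) when \(d(x,y)\leq t-s\). The second coordinate is called \textbf{time}. A chain is \textbf{tight} if \(d(x,y)=t-s\) for all consecutive elements \((x,s)<(y,t)\). Let \(\M^\ell(X;u,v)=|T|\), where \(T\) is the family of tight chains from \((u,0)\) to \((v,\ell)\). The \textbf{magnitude homotopy type} is \(\M^\ell(X)=\bigvee_{u,v}\M^\ell(X;u,v)\).
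\end{defn}

Tight chains from \((u,0)\) to \((v,\ell)\) correspond to paths of length \(\ell\) from \(u\) to \(v\). Hence the reduced cellular chain complex of \(\M^\ell(X)\) is \(MC_\bullet^\ell(X)\). This is the space defined in \cite{TY}; using real times, as is done there, produces the same cells.

\section{Twists and itineraries}\label{sec:twists}

Following \cite{LeiGraph}, a subgraph \(K\subseteq L\) is \textbf{convex} if its inclusion is an isometric embedding. A vertex \(x\) at finite distance from \(K\) \textbf{projects} to \(K\) if there is a vertex \(\pi(x)\in K\) lying between \(x\) and every vertex of \(K\).

\begin{defn}
A \textbf{twist} \((G,H,K,\alpha)\) \textbf{along \((K,\alpha)\)} consists of a graph \(K\) which is convex in graphs \(G\) and \(H\), and an automorphism \(\alpha\) of \(K\). It relates the graph \(X\), obtained by identifying each \(k\in K\subseteq G\) with \(k\in H\), to the graph \(Y\), obtained by identifying it with \(\alpha(k)\in H\). It is a \textbf{sycamore twist} \cite{Roff} if every \(h\in H\) which does not project to \(K\) satisfies \(d_H(h,k)=d_H(h,\alpha(k))\) for all \(k\in K\). It is a \textbf{Whitney twist along an edge} if \(K\) is an edge and \(\alpha\) reverses it.
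\end{defn}

Convexity is thus part of our definition of a twist. Every Whitney twist with adjacent gluing vertices is covered, since the edge between them may be included in both \(G\) and \(H\).

We call the vertices of \(K\) \textbf{gluing} vertices and name them as in \(G\), so that \(X\) and \(Y\) have the same vertex set. An edge-path which leaves and re-enters \(K\) can be rerouted within \(K\) at no cost. So \(G\) and \(H\) are convex in both \(X\) and \(Y\), and for \(g\in G\) and \(h\in H\setminus K\) we have
\begin{equation}\label{eq:dist}
\begin{aligned}
d_X(g,h)&=\min_{k\in K}\bigl(d_G(g,k)+d_H(k,h)\bigr),\\
d_Y(g,h)&=\min_{k\in K}\bigl(d_G(g,k)+d_H(\alpha(k),h)\bigr).
\end{aligned}
\end{equation}
Let \(\tau\) act as \(\alpha^{-1}\) on \(K\) and fix all other vertices. The identity carries \(G\subseteq X\) isometrically to \(G\subseteq Y\), and \(\tau\) does the same for \(H\).

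\begin{defn}
Given a sequence of vertices, discard the gluing vertices, replace each remaining vertex by the letter \(G\) or \(H\) according to the side it lies on, and contract each run of equal letters to a single letter. The resulting word is the \textbf{itinerary} of the sequence.
\end{defn}

\begin{lem}\label{lem:itinerary}
Suppose \(K\) is complete. If \(\delta_i(\mathbf x)\neq0\) for a path \(\mathbf x\) in \(X\) or \(Y\), then \(\delta_i(\mathbf x)\) has the same itinerary as \(\mathbf x\).
\end{lem}

\begin{proof}
Otherwise, up to exchanging \(G\) and \(H\), we have \(x_i\in G\setminus K\) and \(x_{i\pm1}\in H\). Choose gluing vertices \(k_\pm\) between \(x_i\) and \(x_{i\pm1}\). Then
\[d(x_{i-1},x_i)+d(x_i,x_{i+1})\geq d(x_{i-1},k_-)+2+d(k_+,x_{i+1})>d(x_{i-1},x_{i+1}),\]
since \(d(k_-,k_+)\leq1\). So \(\delta_i(\mathbf x)=0\).
\end{proof}

For complete \(K\), therefore, \(\M^\ell(X;u,v)\) is a wedge of spaces \(\M_w^\ell(X;u,v)\) indexed by itineraries \(w\), and magnitude homology splits accordingly. Given \(w\), put \(u'=\tau(u)\) if \(w\) begins with \(H\), and \(u'=u\) otherwise. Define \(v'\) in the same way using the last letter of \(w\). If \(w\) has at most one letter, the paths concerned lie in \(G\) or in \(H\), so
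\begin{equation}\label{eq:short}
\M_w^\ell(X;u,v)\cong\M_w^\ell(Y;u',v')\qquad(|w|\leq1).
\end{equation}

\section{Magnitude is invariant under balanced twists}\label{sec:balanced}

We begin by computing the error in the inclusion-exclusion formula for an arbitrary convex gluing. The tool is the Schur complement, which was used for a related purpose, for subsets of Euclidean space, by Bunch, Dickinson, Kline and Fung \cite{BDKF}.

A \textbf{profile} on \(K\) is a function \(f\colon K\to\mathbb N\cup\{\infty\}\) which is finite precisely on one component, has minimum \(0\), and changes by at most \(1\) along each edge of that component. It is \textbf{principal} if \(f=d(k,-)\) for some \(k\in K\). Let \(\Phi\) be the finite set of non-principal profiles. If \(K\) is convex in \(L\), then each \(x\in L\) at finite distance from \(K\) has a profile
\[f_x=d(x,-)|_K-d(x,K),\]
which is principal exactly when \(x\) projects. Let \(U_L\) be the \(L\times\Phi\) matrix whose \((x,f)\) entry is \(q^{d(x,K)}\) if \(f_x=f\), and \(0\) otherwise. Put
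\[\mu_L=U_L\tr Z_L^{-1}\one,\qquad W_L=U_L\tr Z_L^{-1}U_L.\]

\begin{defn}\label{def:balanced}
The graph \(H\) is \textbf{\(\alpha\)-balanced} if \(\mu_H(f\alpha)=\mu_H(f)\) and \(W_H(f\alpha,f'\alpha)=W_H(f,f')\) for all \(f,f'\in\Phi\).
\end{defn}

The sycamore condition says that the column of \(U_H\) indexed by \(f\) vanishes unless \(f\alpha=f\). It therefore implies that \(H\) is \(\alpha\)-balanced.

For profiles \(f\) and \(f'\), define
\[\Omega(f,f')=q^{\min(f+f')}-\sum_{k,k'\in K}q^{f(k)}Z_K^{-1}(k,k')q^{f'(k')}.\]
If \(f=d(k,-)\), both terms equal \(q^{f'(k)}\). So this symmetric function vanishes when either argument is principal, and we regard it as a \(\Phi\times\Phi\) matrix.

\begin{prop}\label{prop:formula}
Put \(\mu=\binom{\mu_G}{\mu_H}\), \(W=W_G\oplus W_H\) and \(J=\left(\begin{smallmatrix}0&\Omega\\ \Omega&0\end{smallmatrix}\right)\). Then
\[\Mag(X)=\Mag(G)+\Mag(H)-\Mag(K)-\mu\tr J(I+WJ)^{-1}\mu.\]
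\end{prop}

\begin{proof}
For \(L\in\{G,H,X\}\), let \(N\) be the \((L\setminus K)\times K\) block of \(Z_L\). Put \(S_L=Z_L|_{L\setminus K}-NZ_K^{-1}N\tr\) and \(e_L=\one-NZ_K^{-1}\one\). The rows of \(U_L\) indexed by \(K\) vanish, so we omit them. Block inversion gives
\[\Mag(L)=\Mag(K)+e_L\tr S_L^{-1}e_L,\qquad \mu_L=U_L\tr S_L^{-1}e_L,\qquad W_L=U_L\tr S_L^{-1}U_L.\]
The vector \(e_X\) is the concatenation of \(e_G\) and \(e_H\). By \eqref{eq:dist}, the off-diagonal block of \(S_X\) is \(U_G\Omega U_H\tr\). Thus \(S_X=S+UJU\tr\), where \(S=S_G\oplus S_H\) and \(U=U_G\oplus U_H\). Since \(W\equiv0\bmod q\), the matrix \(I+WJ\) is invertible, and the Woodbury identity reads
\[S_X^{-1}=S^{-1}-S^{-1}UJ(I+WJ)^{-1}U\tr S^{-1}.\]
Multiplying by \(e_X\tr\) and \(e_X\) gives the result.
\end{proof}

For the converse half of the theorem we need to know that \(\Omega\) loses no information.

\begin{lem}\label{lem:omega}
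The matrix \(\Omega\) is invertible over \(\mathbb Q(q)\).
\end{lem}

\begin{proof}
Let \(\Pi(f,f')=q^{\min(f+f')}\), indexed by all profiles. Its block of principal profiles is \(Z_K\), and the Schur complement of that block is \(\Omega\). So it suffices to show that \(\Pi\) is invertible. As \(\Pi\) has one diagonal block for each component, we may assume \(K\) is connected.

Then \(f\mapsto f^*=\max f-f\) permutes the profiles, and
\[\Pi(f,f'^*)=q^{\max f'}q^{-\max(f'-f)}.\]
We have \(\max(f'-f)\geq0\), with equality only if \(f'\leq f\). Hence the determinant of \((q^{-\max(f'-f)})\) is a polynomial in \(q^{-1}\), and only the identity permutation contributes to its constant term. It is therefore non-zero.
\end{proof}

\begin{thm}\label{thm:balanced}
Let \(K\) be convex in \(H\) and let \(\alpha\) be an automorphism of \(K\). The twist \((G,H,K,\alpha)\) preserves magnitude for every graph \(G\) in which \(K\) is convex if and only if \(H\) is \(\alpha\)-balanced.
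\end{thm}

\begin{proof}
In \(Y\), a vertex \(x\in H\setminus K\) has profile \(f_x\alpha\). So Proposition~\ref{prop:formula} computes \(\Mag(Y)\) once \(\mu_H\) and \(W_H\) are replaced by \(\mu_H'\) and \(W_H'\), where \(\mu_H'(f\alpha)=\mu_H(f)\) and \(W_H'(f\alpha,f'\alpha)=W_H(f,f')\). If \(H\) is balanced, nothing changes, and \(\Mag(X)=\Mag(Y)\).

For the converse we construct test graphs. Let \(r=|K|\), take \(f_1,\dots,f_m\in\Phi\), and let \(R\) be large. For each \(j\), add a new vertex to \(K\), called a \emph{hub}. Join it to each \(k\) with \(f_j(k)<\infty\) by three new, internally disjoint edge-paths of length \(R+f_j(k)\). Then \(K\) is convex in the resulting graph \(G_R\). Consider the vertex \(x\) at distance \(t\) from the \(j\)th hub along a path to \(k\). Its distances to \(K\) are given by
\[R+\min\bigl(f_j+t,\ f_j(k)-t+d(k,-)\bigr).\]
If \(t\geq r\), the second function is the smaller and \(x\) projects. For \(t<r\), both \(f_x\) and \(d(x,K)-R\) are independent of \(R\), and \(d(x,K)>R-r\). In particular \(\mu_{G_R}=O(q^{R-r})\) and \(W_{G_R}=O(q^{2(R-r)})\).

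By \eqref{eq:paths}, the weighting at \(x\) is determined modulo \(q^{\ell+1}\) by the ball of radius \(\ell\) about \(x\). When \(t<r\), the ball of radius \(R-r\) is a tree. The weighting of a tree is \(1-\deg(x)q/(1+q)\), as one checks by multiplying by its matrix \(Z\). Hence, \(q\)-adically,
\[q^{-R}\mu_{G_R}\longrightarrow\nu_{f_1}+\dots+\nu_{f_m}\qquad(R\to\infty),\]
where \(\nu_f\) has the form
\[(1+q)\nu_f=(1+q-3r_fq)\,[f]+(1-q)\lambda_f.\]
Here \([f]\) is the standard basis vector at \(f\), the integer \(r_f\) counts the finite values of \(f\), and \(\lambda_f\) is a vector of Laurent polynomials. The first term comes from the hub and the second from the vertices of degree two. At \(q=1\) the right-hand side is a non-zero multiple of \([f]\). So the \(\nu_f\) form a basis of \(\mathbb Q(q)^\Phi\).

For \(G=G_R\), expanding the error term in Proposition~\ref{prop:formula} gives
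\[2\mu_G\tr\Omega\mu_H-\mu_G\tr\Omega W_H\Omega\mu_G-\mu_H\tr\Omega W_G\Omega\mu_H+O(q^{3(R-r)}).\]
Suppose \(\Mag(X)=\Mag(Y)\) for all the test graphs. Subtract the two error terms, divide by \(q^R\), and let \(R\to\infty\). This gives \(\nu_f\tr\Omega(\mu_H-\mu_H')=0\) for all \(f\), so \(\mu_H=\mu_H'\) by Lemma~\ref{lem:omega}. Now the first and third terms cancel exactly. Dividing by \(q^{2R}\) instead gives
\[\nu\tr\Omega(W_H-W_H')\Omega\nu=0\]
for \(\nu=\nu_f\) and for \(\nu=\nu_f+\nu_{f'}\). As \(W_H-W_H'\) is symmetric, it must vanish.
\end{proof}

\begin{example}
Let \(K\) be a triangle \(\{a,b,c\}\), and let \(\alpha\) exchange \(a\) and \(b\). Form \(H\) by joining every vertex of a hexagon \(\Gamma_1\) to \(a\) and \(c\), and every vertex of a disjoint pair of triangles \(\Gamma_2\) to \(b\) and \(c\). The sycamore condition fails at all twelve new vertices.

Since \(\Gamma_1\) and \(\Gamma_2\) are both 2-regular on six vertices, \(Z_H\) preserves the space of vectors which are constant on each \(\Gamma_i\). On this space it commutes with the orthogonal involution exchanging \(a\) with \(b\) and \(\Gamma_1\) with \(\Gamma_2\). That involution fixes \(\one\) and exchanges the two non-zero columns of \(U_H\), so \(H\) is \(\alpha\)-balanced. If \(G\) consists of \(K\) and one further vertex adjacent to \(a\) and \(c\), then \(X\) and \(Y\) have the same magnitude. They are not isomorphic: each has a unique vertex of degree \(9\), and the neighbourhoods of these vertices differ.
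\end{example}

\begin{rmk}
Proposition~\ref{prop:formula} and the `if' half of Theorem~\ref{thm:balanced} hold with the same proofs for gluings of finite metric spaces. One allows real powers of \(q\), and takes \(\Phi\) to be any finite \(\alpha\)-stable set of non-principal profiles containing those which occur. In this form they also extend the sycamore theorem of \cite{TY}.
\end{rmk}

\begin{cor}\label{cor:unbalanced}
If \(K\) is connected, has at least three vertices, and \(\alpha\neq\mathrm{id}\), then some twist along \((K,\alpha)\) changes magnitude.
\end{cor}

\begin{proof}
Let \(f_0\) be the indicator function of a vertex moved by \(\alpha\). It has at least two zeros, so \(f_0\in\Phi\), and \(f_0\alpha\neq f_0\). Since the \(\nu_f\) form a basis, one of them takes different values at \(f_0\) and \(f_0\alpha\). For large \(R\) the corresponding test graph is not \(\alpha\)-balanced, and we can use it as \(H\).
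\end{proof}

\section{Sycamore twists can change magnitude homology}\label{sec:counter}

In this section \(K\) is complete and coefficients are rational. To find a counterexample without computing the whole of \(MH_3\), we first locate the only part of it that a sycamore twist can affect.

For vertices \(y,y'\), let \(B(y,y')\) be the subcomplex of the magnitude complex spanned by paths of positive degree from \(y\) to \(y'\) whose interior vertices all lie in \(K\). Call it \textbf{crossing} if one of \(y,y'\) lies in \(G\setminus K\) and the other in \(H\setminus K\). A crossing complex has no homology below degree \(2\), since some gluing vertex is between \(y\) and \(y'\).

A crossing complex is acyclic if \(y\) or \(y'\) projects. This is the observation behind the excision arguments of \cite{HW,Roff}. Suppose, say, that \(y'\) projects. By \eqref{eq:dist}, \(\pi(y')\) is between \(y'\) and every vertex on the opposite side. The paths whose penultimate vertex is not \(\pi(y')\) span a subcomplex, and deleting \(\pi(y')\) maps the remaining paths bijectively onto these. So \(B(y,y')\) is the mapping cone of an isomorphism.

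Write \(\beta_X^\ell(u,v)\) for the rank of the map \(\HH_3B(u,v)\to MH_3(X;u,v)\) in length \(\ell\).

\begin{prop}\label{prop:localize}
For a sycamore twist along a complete graph,
\[\rk MH_3^\ell(X)-\rk MH_3^\ell(Y)=2\sum_{u\in G\setminus K}\ \sum_{v\in H\setminus K}\bigl(\beta_X^\ell(u,v)-\beta_Y^\ell(u,v)\bigr).\]
\end{prop}

\begin{proof}
By \eqref{eq:short} we need only consider itineraries \(w\) with \(|w|\geq2\). Fix \(w\) and endpoints \(u,v\). Using a variant of the filtration in \cite{Roff}, filter the corresponding summand of the magnitude complex by the number \(p\) of interior non-gluing vertices. The \(p\)th quotient is
\[\bigoplus B(y_0,y_1)\otimes\dots\otimes B(y_p,y_{p+1}),\qquad y_0=u,\quad y_{p+1}=v,\]
summed over non-gluing \(y_1,\dots,y_p\) such that \((y_0,\dots,y_{p+1})\) has itinerary \(w\). Exactly \(|w|-1\) factors are crossing. So in the spectral sequence, the column \(E^1_p\) lies in total degrees at least \(p+|w|\), and it vanishes unless \(p\geq|w|-2\). It follows that itineraries with \(|w|\geq3\) contribute nothing to \(MH_3\). Reversal of paths exchanges \(GH\) and \(HG\), which accounts for the factor \(2\).

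Now let \(w=GH\), and let \(\mathcal R_p\) be the part of \(E_p^1\) in total degree \(p+2\). With the differential \(d^1\), this is a chain complex \(\mathcal R\). Only the columns \(p=0,1\) contribute to total degree \(3\). For degree reasons, the column \(p=1\) contributes \(\HH_1(\mathcal R)\). The column \(p=0\) is present only when \(u\in G\setminus K\) and \(v\in H\setminus K\), and then it contributes the image of \(\HH_3B(u,v)\). So it remains to identify the complex \(\mathcal R\) for \((X;u,v)\) with that for \((Y;u,v')\).

Each summand of \(\mathcal R_p\) has a factor \(\HH_2B(y_j,y_{j+1})\) at the crossing, and factors \(\HH_1B\) elsewhere. It vanishes unless \(y_{j+1}\) lies in the set \(H_0\) of non-projecting vertices of \(H\). By \eqref{eq:dist} and the sycamore condition, \(d_X\) and \(d_Y\) agree on \(G\cup H_0\). We may therefore apply the identity to the factors up to and including the crossing, and \(\tau\) to the later ones. This gives an isomorphism on each \(\mathcal R_p\), preserving length.

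The differential \(d^1\) is a signed sum of maps which concatenate two adjacent factors and delete their common vertex. Such a map takes place entirely in \(G\cup H_0\) or entirely in \(H\), and so commutes with our isomorphism, except possibly when it deletes \(y_{j+1}\) and \(y_{j+2}\notin H_0\). In that case it is zero for both graphs. If \(y_{j+2}\in K\) this follows from Lemma~\ref{lem:itinerary}, and otherwise from the acyclicity of \(B(y_j,y_{j+2})\).
\end{proof}

\begin{thm}\label{thm:counter}
Let \(K\) be a complete graph on \(r\geq3\) vertices and \(\alpha\) any automorphism other than the identity. There is a sycamore twist along \((K,\alpha)\), relating graphs \(X\) and \(Y\) on \(2r+6\) vertices, such that \(\rk MH_3^5(X)>\rk MH_3^5(Y)\).
\end{thm}

\begin{proof}
Choose a vertex \(a\) moved by \(\alpha\) and a vertex \(b\notin\{a,\alpha(a)\}\). Then \(\{a,b\}\) is not \(\alpha\)-invariant. Define \(G\) and \(H\) by adding to \(K\) the following vertices and edges.
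\begin{itemize}
\item For \(G\): vertices \(g,g_a,g_b,m\), and edges \(gg_i\), \(g_ii\), \(mi\), \(mg_i\) for \(i\in\{a,b\}\).
\item For \(H\): vertices \(h\), \(n\) and \(h_k\) for \(k\in K\); edges \(hh_k\), \(h_kk\), \(nk\) for all \(k\in K\); and the two edges \(nh_a\), \(nh_b\).
\end{itemize}
Each \(h_k\) projects to \(k\), while \(h\) and \(n\) are equidistant from all of \(K\). So this is a sycamore twist. In \(Y\), rename the vertices \(h_k\) so that \(h_k\) is again adjacent to \(k\). The two graphs now differ only in the set \(S=\{j: n\text{ is adjacent to }h_j\}\). This is \(\{a,b\}\) in \(X\), and a different two-element set in \(Y\).

\emph{The complexes \(B(u,v)\).} The non-projecting vertices are \(g,m\) in \(G\) and \(h,n\) in \(H\). In \(B(g,h)\), a generator \((g,k,k',h)\) with \(k\notin\{a,b\}\) equals \(-\partial(g,a,k,k',h)\). The other generators of degree \(3\) have length \(5\), and their boundary is \(-(g,k',h)\) if \(k'\notin\{a,b\}\) and zero otherwise. No generator of degree \(4\) has length \(5\). So \(\HH_3B(g,h)\) lies in length \(5\), with basis
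\[e_k=(g,a,k,h)-(g,b,k,h)\qquad(k\in K).\]
Here and below, a tuple with equal consecutive entries is read as zero. The vertices \(m\) and \(n\) have the same profiles as \(g\) and \(h\), but are one step closer to \(K\). So for the other three non-projecting pairs, \(\HH_3B\) lies in length \(3\) or \(4\). By Proposition~\ref{prop:localize}, it suffices to prove that \(\beta_Y^5(g,h)\leq r-2\) and \(\beta_X^5(g,h)\geq r-1\).

\emph{The bound for \(Y\).} For \(i,j\in\{a,b\}\) we compute
\[\partial\bigl((g,g_i,m,j,h)-(g,g_i,i,j,h)\bigr)=(g,i,j,h)-(g,g_i,m,h)-(g,m,j,h).\]
Subtracting the case \(i=b\) from the case \(i=a\) shows that \(e_j\) is homologous to a chain independent of \(j\in\{a,b\}\). Similarly, for \(i\in\{a,b\}\) and \(j\in S\),
\[\partial\bigl((g,i,n,h_j,h)-(g,i,j,h_j,h)\bigr)=(g,i,j,h)-(g,i,n,h)+c_j,\]
where \(c_j=(g,j,h_j,h)-(g,n,h_j,h)\) if \(j\notin\{a,b\}\), and \(c_j=-(g,n,h_j,h)\) otherwise. So the two cycles \(e_j\) with \(j\in S\) are homologous too. In \(Y\) these two relations are linearly independent, giving \(\beta_Y^5(g,h)\leq r-2\).

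\emph{The bound for \(X\).} We exhibit \(r-1\) cocycles on paths \((g,x,y,h)\) of length \(5\). For \(k\notin\{a,b\}\), let \(\phi_k\) take the value \(1\) when \(x\in\{g_a,a\}\) and \(y\in\{k,h_k\}\), and \(0\) otherwise. In each of these four paths, consecutive vertices are joined by a unique shortest edge-path, which is a segment of \((g,g_a,a,k,h_k,h)\). So the only paths of degree \(4\) having one of them as a face are \((g,g_a,a,y,h)\) and \((g,x,k,h_k,h)\), with \(x\) and \(y\) as before. Each of these has exactly two such faces, with opposite signs. Thus \(\phi_k\) is a cocycle.

Next, \(d(g,h)=4\), and there are exactly two shortest edge-paths from \(g\) to \(h\), namely \((g,g_i,i,h_i,h)\) for \(i\in\{a,b\}\). Let \(\chi\) be the indicator function of \(\{g_a,a,h_a\}\), and put \(\psi(g,x,y,h)=\chi(x)-\chi(y)\). For a path of degree \(4\) and length \(5\), the alternating sum of this expression over the three interior deletions is zero. A deletion which lowers the length leaves two interior vertices of a single shortest edge-path, and the expression vanishes on it. Thus \(\psi\) is a cocycle.

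Finally, \(\phi_k(e_j)\) is \(1\) for \(j=k\) and \(0\) otherwise, while \(\psi(e_j)=1\) for all \(j\in K\). So these \(r-1\) cocycles are linearly independent on the span of the \(e_j\).
\end{proof}

\section{Homotopy type is invariant under Whitney twists}\label{sec:whitney}

From now on \(K=\{a,b\}\) is an edge and \(\alpha\) reverses it. Our aim is to prove that
\begin{equation}\label{eq:goal}
\M_w^\ell(X;u,v)\simeq\M_w^\ell(Y;u',v')
\end{equation}
for all \(\ell,u,v\) and \(w\). Fix these data. By \eqref{eq:short} we may assume \(|w|\geq2\). The assertion is symmetric in \(G\) and \(H\), so we may also assume that \(w\) begins with \(G\). Then \(u'=u\), and we may take \(u\in G\), since otherwise both spaces are points.

We will enlarge the two spaces by dropping the tightness condition. For \(s\geq0\) put \(x_s=(u,s)\), and put \(y=(v,\ell)\). Let \(F_s(X)\) be the set of \emph{all} chains from \(x_s\) to \(y\) in \(X\times\Z\) whose underlying sequence of vertices has itinerary \(w\). This is a family, because the itinerary of a subchain is a subword of the itinerary of the chain. It is empty for \(s\geq\ell\). Let \(T_s(X)\) be its subfamily of tight chains, so that \(|T_0(X)|=\M_w^\ell(X;u,v)\). Define \(F_s(Y)\) and \(T_s(Y)\) likewise, with top element \((v',\ell)\). We omit the graph from the notation in statements which hold for both.

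A refinement of a tight chain with the same endpoints is tight. So there is a collapse map \(p\colon|F_s|\to|T_s|\), and we write \(p\) also for the maps it induces. Moreover \(F_s\cup F_{s+1}\) is a family in which \(F_{s+1}\) is closed. Its connecting homomorphism
\[D\colon\HH_k(F_s)\to\HH_{k-1}(F_{s+1})\]
is induced by the map which deletes \(x_s\) from a chain beginning \(x_s<x_{s+1}\), and sends other chains to zero.

The next two lemmas hold with coefficients in \(\Z\) or in any field. The first was suggested by the description of magnitude homology as a Tor functor \cite{AsIv}, and by the classical change-of-rings splitting of Tor for a regular element outside the square of the maximal ideal (see \cite{Avramov}). Its proof is elementary. For \(z=(x,t)\), write \(z^-=(x,t-1)\).

\begin{lem}\label{lem:split}
The map \((p,pD)\colon\HH_k(F_s)\to\HH_k(T_s)\oplus\HH_{k-1}(T_{s+1})\) is an isomorphism.
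\end{lem}

\begin{proof}
Let \(T_s^+=\{\{x_s\}\cup\sigma:\sigma\in T_{s+1}\}\) and \(O=F_s\setminus(T_s\cup T_s^+)\). Both \(T_s\) and \(T_s^+\) are stable under refinement within \(F_s\), and they are disjoint. So \(O\) is closed and we have a collapse map
\begin{equation}\label{eq:collapse}
|F_s|\to|F_s|/|O|=|T_s|\vee|T_s^+|.
\end{equation}
Under the identification \(\HH_k(T_s^+)=\HH_{k-1}(T_{s+1})\), it induces \((p,pD)\). We must show that \(C_*(O)\) is acyclic.

Define the \emph{tail} of a non-tight chain \(z_0<\dots<z_k\) to be its longest tight final segment \(z_j<\dots<z_k\). By the triangle inequality, deleting an interior element before \(z_j\) leaves the tail unchanged. Deleting an interior element which belongs to the tail reduces the number of elements in the tail. Filter \(C_*(O)\) by this number. The quotients split into summands indexed by tails.

A chain with a given tight final segment \(z_j<\dots<z_k\) has that segment as its tail exactly when \(z_{j-1}\leq z_j^-\). The case \(z_j^-=x_s\) gives precisely the members of \(T_s^+\). In every other case, inserting or deleting \(z_j^-\) preserves the endpoints, the tail and the itinerary. The summand is then the mapping cone of an isomorphism, and so is acyclic.
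\end{proof}

\begin{lem}\label{lem:kernel}
Let \(N_s\) be the kernel of \(p\colon\HH_*(F_s)\to\HH_*(T_s)\). Then \(D\) is injective on \(N_s\), and \(D^2N_s\subseteq N_{s+2}\).
\end{lem}

\begin{proof}
Injectivity follows from Lemma~\ref{lem:split}. Define \(\varepsilon\colon C_k(F_{s+1})\to C_{k+1}(F_s)\) by
\[\varepsilon(z_0,\dots,z_k)=\sum_{j=0}^k(-1)^j(z_0^-,\dots,z_j^-,z_j,\dots,z_k).\]
This is the usual prism operator. For the full simplicial boundary \(\bar\partial\), it satisfies \((\bar\partial\varepsilon+\varepsilon\bar\partial)\sigma=\sigma-\sigma^-\), where \(\sigma^-=(z_0^-,\dots,z_k^-)\). Each term of \(\varepsilon\sigma\) has the same itinerary as \(\sigma\). Comparing the terms of the prism identity which lie in \(F_s\) shows that \(\varepsilon\) anticommutes with the cellular differential. Comparing those which lie in \(F_{s+1}\) shows that \(D\varepsilon+\varepsilon D=1\). Also \(p\varepsilon=0\), since the step \(z_j^-<z_j\) is not tight.

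Let \(\xi\in N_s\). The class \(\xi-\varepsilon D\xi\) is killed by \(p\), and also by \(pD\), since \(pD\varepsilon=p\). By Lemma~\ref{lem:split}, \(\xi=\varepsilon D\xi\). Hence \(D\xi=D\xi-\varepsilon D^2\xi\), so \(\varepsilon D^2\xi=0\). Therefore
\[D^2\xi=(D\varepsilon+\varepsilon D)D^2\xi=\varepsilon D^3\xi\in N_{s+2}.\qedhere\]
\end{proof}

The advantage of the enlarged spaces is that they can be compared directly. The following is proved in Section~\ref{sec:proof}.

\begin{prop}\label{prop:main}
There are pointed homotopy equivalences \(\varphi_s\colon|F_s(X)|\to|F_s(Y)|\), for \(s\geq0\), such that \(D\varphi_s=\varphi_{s+1}D\) on homology with any coefficients.
\end{prop}

\begin{thm}\label{thm:whitney}
If \(X\) and \(Y\) differ by a Whitney twist along an edge, then \(\M^\ell(X)\simeq\M^\ell(Y)\) for every \(\ell\). In particular, \(MH_k^\ell(X)\cong MH_k^\ell(Y)\) for all \(k\) and \(\ell\).
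\end{thm}

\begin{proof}
For each \(w\), the map \((u,v)\mapsto(u',v')\) is a bijection, so it is enough to prove \eqref{eq:goal}.

First, the spaces \(|F_0|\), \(|T_0|\) and \(|T_0^+|\) are simply connected. Their only \(0\)-cell is the basepoint, and the only possible \(1\)-cell is \(\{x_0,y\}\). If that cell is present, then \(u\in G\setminus K\) and \(v\in H\setminus K\), and a gluing vertex between \(u\) and \(v\) provides a \(2\)-cell which kills it. By Lemma~\ref{lem:split} and Whitehead's theorem, \eqref{eq:collapse} is a homotopy equivalence for \(s=0\). Restricting a homotopy inverse gives a map \(j\colon|T_0(X)|\to|F_0(X)|\) with \(pj=1\) and \(pDj=0\) on homology. We claim that
\[p\varphi_0j\colon|T_0(X)|\to|T_0(Y)|\]
is a homotopy equivalence.

Take coefficients in a field, and put
\[V_s=\{\xi\in\HH_*(F_s(X)):D\xi\in N_{s+1}(X)\text{ and }\varphi_s\xi\in N_s(Y)\}.\]
We show that \(V_s=0\) by downward induction on \(s\), the statement being trivial for \(s\geq\ell\). If \(\xi\in V_s\), then Lemma~\ref{lem:kernel} and Proposition~\ref{prop:main} give \(D^2\xi\in V_{s+2}=0\). Since \(D\) is injective on \(N_{s+1}(X)\), we get \(D\xi=0\), and hence \(D\varphi_s\xi=0\). Since \(D\) is injective on \(N_s(Y)\), we get \(\varphi_s\xi=0\), so \(\xi=0\).

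The map \(j\) embeds the kernel of \(p\varphi_0j\) in \(V_0\), so \(p\varphi_0j\) is injective on homology. By Lemma~\ref{lem:split} and Proposition~\ref{prop:main}, the number
\[\dim\HH_k(T_s)+\dim\HH_{k-1}(T_{s+1})\]
is the same for \(X\) and \(Y\). By downward induction on \(s\), so is \(\dim\HH_k(T_s)\). Thus \(p\varphi_0j\) induces an isomorphism on homology over every field, and therefore over \(\Z\). As both spaces are simply connected, it is a homotopy equivalence.
\end{proof}

The proof gives more than is stated. For instance, \(\M^\ell(X;u,v)\simeq\M^\ell(Y;u,v)\) whenever \(u\) and \(v\) are non-gluing vertices. On the other hand, one cannot hope for an isomorphism of magnitude cohomology rings, since the ring determines the graph \cite{Hep}.

Together with Corollary~\ref{cor:unbalanced} and Theorem~\ref{thm:counter}, the theorem shows that the edge is exceptional.

\begin{cor}
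Let \(K\) be any connected graph with an automorphism \(\alpha\neq\mathrm{id}\). The following are equivalent:
\begin{enumerate}
\item \(K\) is an edge;
\item all twists along \((K,\alpha)\) preserve magnitude homotopy type;
\item all twists along \((K,\alpha)\) preserve magnitude homology;
\item all twists along \((K,\alpha)\) preserve magnitude.
\end{enumerate}
If \(K\) is complete, they are also equivalent to the statement that all sycamore twists along \((K,\alpha)\) preserve magnitude homology. \qed
\end{cor}

We have not determined for which pairs \((K,\alpha)\), with \(K\) not complete, the last statement holds.

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proof}

We keep the notation and assumptions of Section~\ref{sec:whitney}. Let \(Q=K\times\Z\), and let \(Q_i=\{a_i,b_i\}\) be its set of elements of time \(i\). Since \(d(a,b)=1\), one element of \(Q\) is less than another exactly when its time is smaller. So exchanging \(a_i\) and \(b_i\), for any set of times \(i\), is an automorphism of \(Q\).

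Define a poset \(P_i\) by gluing \(G\times\Z\) to \(H\times\Z\) along \(Q\), using \(\alpha\) at times less than \(i\) and the identity at all other times. Each piece keeps its own order. An element of one piece is below an element of the other exactly when some element of \(Q\) lies between them. We name the elements of \(Q\) as in \(G\times\Z\), so that all the \(P_i\) have the same underlying set. By \eqref{eq:dist}, on elements with times in \([0,\ell]\), the poset \(P_0\) agrees with \(X\times\Z\) and \(P_{\ell+1}\) agrees with \(Y\times\Z\).

Define \(F_s(P_i)\) and \(D\) as before, with top element \((v,\ell)\) for \(i\leq\ell\) and \((v',\ell)\) for \(i=\ell+1\). It suffices to construct equivalences commuting with \(D\) for each step from \(P_i\) to \(P_{i+1}\). So fix \(0\leq i\leq\ell\), and write \(P,F_s\) for the objects at stage \(i\) and \(P',F_s'\) for those at stage \(i+1\).

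Let \(\rho\) exchange \(a_i\) and \(b_i\) and fix everything else. Let \(I^-\) be the set of elements below both \(a_i\) and \(b_i\), and \(I^+\) the set of elements above both. These two sets contain \(Q\setminus Q_i\). Write \(G_i\) and \(H_i\) for the elements of \((G\setminus K)\times\Z\) and \((H\setminus K)\times\Z\), respectively, which lie in neither. The partition
\[I^-\sqcup I^+\sqcup Q_i\sqcup G_i\sqcup H_i\]
is the same for \(P\) and \(P'\).

The two gluings differ by \(\rho\), which is an automorphism of both \((G\times\Z)\setminus G_i\) and \((H\times\Z)\setminus H_i\). Hence we have isomorphisms of posets
\begin{equation}\label{eq:isos}
\mathrm{id}\colon P\setminus H_i\to P'\setminus H_i,\qquad\rho\colon P\setminus G_i\to P'\setminus G_i.
\end{equation}

Let \(E\) be one of the families \(F_s\) or \(F_s\cup F_{s+1}\). Consider its closed subfamilies
\[A=\{\sigma\in E:\sigma\cap H_i=\emptyset\},\qquad B=\{\sigma\in E:\sigma\cap G_i=\emptyset\},\qquad C=A\cap B,\]
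and define \(E',A',B',C'\) in the same way for \(P'\).

\begin{lem}\label{lem:excise}
The inclusions \(|A\cup B|\to|E|\) and \(|A'\cup B'|\to|E'|\) are homotopy equivalences.
\end{lem}

\begin{proof}
The same argument applies to both. Suppose \(z<z'\), with one of them in \(G_i\) and the other in \(H_i\). Some \(c\in Q\) lies between them. Since \(z\notin I^-\) and \(z'\notin I^+\), nothing between them lies in \(I^-\cup I^+\), so \(c\in Q_i\). It is unique, for otherwise \(z\in I^-\). In particular, \(z\) has time less than \(i\) and \(z'\) has time greater than \(i\).

Now let \(\sigma\in E\) meet both \(G_i\) and \(H_i\), and list its elements in \(G_i\cup H_i\) in order. By the last observation, this list changes side exactly once, at a pair \(z<z'\) as above. The only possible element of \(\sigma\) between \(z\) and \(z'\) is \(c\). So \(\sigma\setminus\{c\}\) and \(\sigma\cup\{c\}\) are chains with the same endpoints, the same itinerary and the same associated \(c\). This partitions \(E\setminus(A\cup B)\) into pairs. Attach the pairs to \(|A\cup B|\) in order of increasing size. At each stage all the other faces are already present, so each attachment is an elementary expansion.
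\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose first that \(y\in Q_i\), so that \(v\in K\) and \(i=\ell\). If \(w\) ends with \(G\), then in each of our chains an element of \((H\setminus K)\times\Z\) is followed by an element of \((G\setminus K)\times\Z\). Some element of \(Q\) of time less than \(\ell\) lies between them, so the first lies in \(I^-\). Thus no chain meets \(H_i\), and \(F_s=F_s'\) for all \(s\) by \eqref{eq:isos}. If \(w\) ends with \(H\), then likewise no chain meets \(G_i\), and \(\rho\) is an isomorphism \(F_s\to F_s'\). In both cases these isomorphisms commute with \(D\).

From now on assume \(y\notin Q_i\). Then the top element is \(y\) at both stages, and \(A=A'\) by \eqref{eq:isos}. If no chain in any \(F_s\) or \(F_s'\) meets \(H_i\), take every \(\varphi_s\) to be the identity. Otherwise, let \(s_0\) be the largest index for which such a chain exists. For \(s>s_0\) we have \(F_s=F_s'\), and we take \(\varphi_s\) to be the identity.

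Consider a chain in \(F_{s_0}\) or \(F_{s_0}'\) containing some \(z'\in H_i\). Since \(y\geq z'\), we have \(y\notin I^-\). Since \(w\) begins with \(G\), the chain contains an element \(z<z'\) of \((G\setminus K)\times\Z\). An element of \(Q\) between \(z\) and \(z'\) has time at most \(i\), so \(z\) has time at most \(i-1\). Hence \(s_0\leq i-1\), and \(s_0\leq i-2\) if \(u\in K\). It follows that
\[x_s\in I^-\cup G_i\quad\text{for all }s\leq s_0+1,\qquad y\in I^+\cup G_i\cup H_i.\]

Now let \(E\) be \(F_s\) or \(F_s\cup F_{s+1}\), with all indices at most \(s_0+1\). Then \(\rho\) fixes the endpoints of all its chains, so \(\rho(B)=B'\) and \(\rho(C)=C=C'\). Every chain in \(C\) begins in \(I^-\) and ends in \(I^+\). So \(C\) consists of the chains \(\sigma\), \(\sigma\cup\{a_i\}\) and \(\sigma\cup\{b_i\}\), where \(\sigma\) runs over the members of \(C\) disjoint from \(Q_i\).

Represent a point in the open simplex of a chain by a positive function \(\lambda\) on that chain, extended by zero. Scale \(\lambda\) so that its values outside \(\{y,a_i,b_i\}\) sum to \(1\). This is possible because the bottom element lies outside that set. Replacing \(\lambda(y)\) by \(1/\lambda(y)\) defines a homeomorphism \(\iota\) of \(|B|\) which preserves each open cell. On \(C\), the coordinates
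\[\bigl(\log\lambda(y),\ \lambda(a_i)-\lambda(b_i)\bigr)\]
identify the union of the open cells with \(\Delta\times\mathbb R^2\). Here \(\Delta\) is the union of the open simplices \(\sigma\setminus\{y,a_i,b_i\}\) for \(\sigma\in C\). The map \(\iota\) negates the first coordinate and \(\rho\) negates the second, so \(\rho\iota\) rotates \(\mathbb R^2\) through the angle \(\pi\). The rotations \(R_\theta\), for \(0\leq\theta\leq\pi\), extend to the one-point compactification \(|C|\). They form a pointed isotopy from the identity to \(\rho\iota\).

Consider the reduced double mapping cylinder
\[\mathcal Z(E)=|A|\ \cup\ \bigl(|C|\wedge[0,\pi]_+\bigr)\ \cup\ |B|,\]
with \(|A|\) attached at \(0\) and \(|B|\) at \(\pi\). Collapsing the cylinder gives a map \(\kappa\colon\mathcal Z(E)\to|E|\), which is a homotopy equivalence by Lemma~\ref{lem:excise}. There is also a homeomorphism \(\mathcal Z(E)\to\mathcal Z(E')\), given by the identity on \(|A|\), by \((c,\theta)\mapsto(R_\theta c,\theta)\) on the cylinder, and by \(\rho\iota\) on \(|B|\). Following it by the collapse for \(E'\) gives a homotopy equivalence \(\kappa'\colon\mathcal Z(E)\to|E'|\).

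For \(s\leq s_0\), take \(E=F_s\) and put \(\varphi_s=\kappa'\kappa^{-1}\), where \(\kappa^{-1}\) is a homotopy inverse. For \(s=s_0+1\) the same formula gives the identity up to homotopy, in agreement with our earlier choice. Indeed, in that case \(|A|=|E|=|E'|\) is a deformation retract of \(\mathcal Z(E)\), and both \(\kappa\) and \(\kappa'\) restrict to the identity on it.

It remains to check compatibility with \(D\), which is clear for \(s>s_0\). For \(s\leq s_0\), take \(E=F_s\cup F_{s+1}\). None of \(\rho\), \(\iota\) and \(R_\theta\) changes the bottom element of a chain. So \(\mathcal Z(F_{s+1})\) is a subcomplex of \(\mathcal Z(E)\) with quotient \(\mathcal Z(F_s)\), and \(\kappa,\kappa'\) are maps of pairs
\[\bigl(|E|,|F_{s+1}|\bigr)\longleftarrow\bigl(\mathcal Z(E),\mathcal Z(F_{s+1})\bigr)\longrightarrow\bigl(|E'|,|F_{s+1}'|\bigr).\]
They induce the maps of the same names on the subspaces and on the quotients. Naturality of the connecting homomorphism gives \(D\varphi_s=\varphi_{s+1}D\).
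\end{proof}

\end{document}
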